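# A short proof of the classification of almost cyclic $p$-groups of units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chebolu and Lockridge determined which finite $p$-groups with a cyclic subgroup of index $p$ are unit groups of rings. We give a short proof that uses no earlier result on Fuchs' problem and no structure theory of rings. The new step is a Lucas–Lehmer recurrence, which excludes characteristic $0$ and all characteristics divisible by $4$ at once.

## 1. Introduction

Rings are associative with $1$, and may be infinite or noncommutative. A group is *realizable* if it is isomorphic to the unit group $R^\times$ of a ring $R$. A finite $p$-group is *almost cyclic* if it has a cyclic subgroup of index $p$. An *involution* is a group element of order exactly $2$.

We prove the main theorem of Chebolu and Lockridge [3, Theorem 1.4], together with its converse.

**Theorem.** *Let $G$ be a nontrivial finite $p$-group.*

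1. *If $G$ is almost cyclic, then $G$ is realizable if and only if it is one of the following:*
   - *$C_2$, $C_4$, $C_8$, or $C_{q-1}$ with $q$ a Fermat prime;*
   - *$C_2\times C_{2^n}$ with $n\ge1$, the dihedral group $D_8$, or the quaternion group $Q_8$;*
   - *$C_p$ or $C_p\times C_p$ with $p$ a Mersenne prime.*
2. *If $G$ has periodic cohomology, then $G$ is realizable if and only if it is $Q_8$ or one of the cyclic groups in this list.*

### Earlier proofs

Ditor [5] determined the realizable groups of odd order. Pearson and Schneider [7], building on Gilmer [6], determined the realizable finite cyclic groups.

The proof in [3] uses the Jacobson radical, the Artin–Wedderburn theorem and Wedderburn's theorem on finite division rings. It also imports the classification in [2] of the cyclic $p$-groups realizable in each characteristic. That classification first reduces to characteristics $0,2,4,q,2q$ and then treats each in turn. Characteristic $4$ requires lifting units from $R/2R$, and the case of $C_8$ is referred in turn to Gilmer's classification.

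Swartz and Werner [8] later proved that a finite $2$-group with a self-centralizing element of order at least $8$ is not realizable in characteristic $2^m$. Combined with a structure theorem of Dolžan, this excludes the large nonabelian almost cyclic $2$-groups over finite rings. It does not cover characteristic $0$.

### What is new

The theorem is known, and our contribution is the proof. There are two simplifications.

- **One calculation controls the characteristic** (Lemma 1). It replaces the preliminary list of characteristics, the argument in characteristic $0$, and the whole analysis in characteristic $4$, including Gilmer's theorem.
- **One elementary lemma handles characteristic prime to $p$** (Lemma 2). The equation $p^a+1=\ell^b$ has to be solved in any case to produce the Fermat and Mersenne primes, and its solutions already force commutativity. So neither of Wedderburn's theorems is needed, nor is Ditor's.

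Part (1) uses only the Chinese remainder theorem, the cyclicity of the multiplicative group of a finite field, and first facts about finite groups. Part (2) follows, as in [3], from the classical description of $p$-groups with periodic cohomology.

Several ingredients are borrowed. Our unit $u$ is $z$ times the unit $1+z+z^2$ used in [2] for characteristic $0$, and our argument in characteristic $2$ is also from [2]. Self-centralizing cyclic subgroups are used in [3] and [8]. The passage to the subring spanned by the units (see [4]), the idempotent argument and the solution of $p^a+1=\ell^b$ are standard.

Section 2 contains the entire proof. Section 3 gives short proofs of the other three theorems in the introduction of [3].

## 2. The proof

**Lemma 1.** *Let $S$ be a ring such that $S^\times$ is a $2$-group whose only involution is $-1$. If $-1$ is a fourth power in $S$, then $2m=0$ in $S$ for some odd integer $m$.*

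*Proof.* Since $-1$ is an involution, $2\ne0$. Let $z^4=-1$ and put
$$u=z+z^2+z^3 .$$
Then $(u-z^2)^2=(z+z^3)^2=-2$, which rearranges to $u(2z^2-u)=1$. So $u$ is a unit and $u+u^{-1}=2z^2$. Repeated squaring gives the Lucas–Lehmer recurrence
$$u^{2^k}+u^{-2^k}=c_k\quad(k\ge1),\qquad c_1=-6,\quad c_{k+1}=c_k^2-2. \tag{$*$}$$
Every integer $c_k$ is twice an odd number, so it suffices to show that one of them vanishes in $S$.

The identities
$$(1-z)(u-1)=2z,\qquad (1-z)(u+1)=2,\qquad u^2+1=2z^2u$$
have nonzero right-hand sides. Hence $u\ne\pm1$ and $u^2\ne-1$, so $u$ has order $2^{k+2}$ for some $k\ge1$. Then $v=u^{2^k}$ has order $4$. Thus $v^2=-1$, and $c_k=v+v^{-1}=0$ in $S$. ∎

For example, $c_1=-6$ vanishes in $\mathbb F_9$, and $c_2=34$ vanishes in $\mathbb F_{17}$.

**Lemma 2.** *Let $G=R^\times$ be a finite $p$-group, and suppose that $m=0$ in $R$ for some integer $m$ prime to $p$. Then $G$ is a direct product, possibly empty, of groups of the following kinds:*

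- *$C_8$ and $C_{q-1}$ with $q$ a Fermat prime, if $p=2$;*
- *$C_p$ with $p$ a Mersenne prime, if $p$ is odd.*

*Proof.* The integer combinations of units form a finite subring with the same unit group, so we may assume that $R$ is finite. We may also assume that $G\neq1$ and, by induction on $|R|$, that $R$ is not a product of two nonzero rings.

If $x^2=0$, then $1+x$ is a unit with $(1+x)^m=1+mx=1$. Since $p\nmid m$, this gives $x=0$. Thus $0$ is the only nilpotent element.

If $e^2=e$ and $y\in R$, then $ey(1-e)$ and $(1-e)ye$ have square zero, so $ey=eye=ye$. Every idempotent is therefore central, and hence is $0$ or $1$. In a finite ring, every element has a positive power that is idempotent. So every nonzero element of $R$ is a unit. In particular $R$ has prime characteristic $\ell$, and
$$|G|=p^a,\qquad |R|=p^a+1=\ell^b\qquad(a,b\ge1).$$

One of $p^a$ and $\ell^b$ is a power of $2$. Write the other as $r^c$, with $r$ an odd prime, so that $r^c\pm1$ is a power of $2$ for one choice of sign.

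- If $c$ is odd, then $(r^c\pm1)/(r\pm1)$ is a sum of $c$ odd terms. It is an odd divisor of a power of $2$, so $c=1$.
- If $c$ is even, then $r^c+1\equiv2\pmod4$, so the sign is minus. Both $r^{c/2}-1$ and $r^{c/2}+1$ are then powers of $2$, so $\ell^b=r^c=9$.

For odd $p$ we conclude that $|G|=p=2^b-1$. For $p=2$, either $R=\mathbb F_\ell$ with $\ell$ a Fermat prime, or $|R|=9$. In the last case $R$ is generated over $\mathbb F_3$ by one element, so it is commutative and $R=\mathbb F_9$. ∎

**Proposition 3.** *Let $G=R^\times$ be a finite $2$-group with an element $g$ of order at least $8$ whose centralizer is $\langle g\rangle$. Then $G$ is $C_8$, or $C_{q-1}$ with $q$ a Fermat prime.*

*Proof.* Choose $z\in\langle g\rangle$ of order $8$, and let $S$ be the subring generated by $z$. The units of $S$ commute with $g$, so they lie in $\langle g\rangle$, whose only involution is $z^4$. If $2\ne0$, it follows that $z^4=-1$, and Lemma 1 applies. So, whether or not $2=0$, we have $2m=0$ for some odd $m$. By the Chinese remainder theorem,
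$$G\cong(R/2R)^\times\times(R/mR)^\times .$$
If both factors were nontrivial, $G$ would have two central involutions, both in $\langle g\rangle$. So one factor is trivial. Replacing $R$ by the other quotient ring, we may assume that $2=0$ or $m=0$ in $R$.

Suppose that $2=0$. Then $t=z-1$ satisfies $t^8=0\ne t^4$. Let $r\ge4$ be maximal with $t^r\ne0$. Then $1+t^{r-1}$ and $1+t^r$ are distinct involutions commuting with $g$, a contradiction.

Hence $m=0$, and Lemma 2 shows that $G$ is a product of groups $C_8$ and $C_{q-1}$. Being abelian, $G$ equals $\langle g\rangle$, so there is only one factor. ∎

**Proof of the Theorem.** (1) Let $G=R^\times$ be almost cyclic.

If $p$ is odd, then $G$ has no involution, so $-1=1$. By Lemma 2 with $m=2$, we have $G\cong C_p^k$ with $p$ a Mersenne prime. A cyclic subgroup of index $p$ forces $k\le2$.

Let $p=2$. If $G$ is abelian and not cyclic, then it is $C_2\times C_{2^n}$. So assume that $G$ is cyclic or nonabelian. If $|G|\le8$, then $G$ is $C_2$, $C_4$, $C_8$, $D_8$ or $Q_8$. If $|G|\ge16$, let $g$ generate $G$ in the cyclic case, and a subgroup of index $2$ in the nonabelian case. Then $g$ has order at least $8$. Its centralizer is $\langle g\rangle$, because in the nonabelian case $g$ and any element outside $\langle g\rangle$ generate $G$. Now apply Proposition 3.

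Conversely, the listed groups are realized as follows.

| Group | Ring |
|---|---|
| $C_8$ | $\mathbb F_9$ |
| $C_{q-1}$, including $C_2$ and $C_4$ | $\mathbb F_q$ |
| $C_p$ and $C_p\times C_p$ | $\mathbb F_{p+1}$ and $\mathbb F_{p+1}\times\mathbb F_{p+1}$ |
| $C_2\times C_{2^n}$ | $\mathbb Z[x]/(x^2,2^nx)$, with units $\pm(1+x)^j$ |
| $D_8$ | upper triangular $3\times3$ matrices over $\mathbb F_2$ |
| $Q_8$ | quaternions with integer coefficients, with units $\pm1,\pm i,\pm j,\pm k$ |

(2) A nontrivial finite $p$-group has periodic cohomology if and only if it is cyclic or generalized quaternion [1, Chapter XII, §11]. These groups are almost cyclic, so (2) follows from (1). ∎

## 3. The other theorems of Chebolu and Lockridge

This section is not needed for the Theorem. The realizing rings, and the argument for the first assertion below, are those of [3].

**Corollary 4** ([3, Theorem 1.1]). *Some $2$-group is realizable in characteristic $n>0$ if and only if $n$ is a power of $2$ times a product of distinct Fermat primes. The finite $2$-groups realizable in odd characteristic are exactly the direct products of groups $C_8$ and $C_{q-1}$, with $q$ ranging over Fermat primes.*

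*Proof.* A ring of characteristic $n$ contains $\mathbb Z/n$. So the first condition holds exactly when $(\mathbb Z/n)^\times$ is a $2$-group, that is, when $\varphi(n)$ is a power of $2$. The product formula for $\varphi$ gives the stated form of $n$.

The second assertion follows from Lemma 2, with products of the fields $\mathbb F_9$ and $\mathbb F_q$ giving the converse. (The trivial group comes from the zero ring.) ∎

As noted in [3], the Gauss–Wantzel theorem says that these are also the $n$ for which the regular $n$-gon is constructible.

In the next proof, one line of calculation replaces the two four-case analyses used in [3] to exclude $C_8\times C_4$ and $C_8\times C_8$.

**Proposition 5** ([3, Theorem 1.2]). *For each $d$, only finitely many finite abelian $2$-groups of rank $d$ are realizable in characteristic $2$. Those of rank at most $2$ are*
$$C_1,\quad C_2,\quad C_4,\quad C_2\times C_2,\quad C_4\times C_2,\quad C_4\times C_4,\quad C_8\times C_2 .$$

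*Proof.* Let $G=R^\times$ be such a group, of rank $d\ge1$. Passing to the span of $G$, we may assume that $R$ is commutative. The $\mathbb F_2$-space $V=\{x:x^2=0\}$ has dimension $d$, because $1+V=\{g\in G:g^2=1\}$.

Let $1+x\in G$ have order $2^s>1$. Then $x^{2^s}=0\neq x^{2^{s-1}}$. Let $r$ be least with $x^r=0$. The powers $x^j$ with $r/2\le j<r$ are linearly independent elements of $V$, so $\lfloor r/2\rfloor\le d$. Therefore
$$2^{s-1}<r\le2d+1 .$$
Thus $G$ has exponent at most $4d$, which proves finiteness.

For $d\le2$, it remains to exclude $C_8\times C_4$ and $C_8\times C_8$. In both groups every involution is a square. Take $1+x$ of order $8$. Then $r=5$, and $V$ has basis $x^3,x^4$. Write the involution $1+x^3$ as $(1+y)^2$, so that $y^2=x^3$. Since $(xy)^2=x^5=0$, we have $xy\in V$, so $xy=ax^3$ for some $a\in R$. But then
$$x^4=xy^2=ax^3y=a^2x^5=0,$$
a contradiction.

The rings $\mathbb F_2[x]/(x^r)$ with $r=1,2,3,5$ realize $C_1$, $C_2$, $C_4$ and $C_8\times C_2$. Products of these rings realize the rest. ∎

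**Proposition 6** ([3, Theorem 1.3]). *A finite abelian $2$-group realizable in characteristic $0$ has $C_2$ or $C_4$ as a direct factor. For all finite abelian $2$-groups $A$ and $B$, the groups $C_2\times A$ and $C_4\times A\times A\times B\times B_2$ are realizable in characteristic $0$, where $B_2$ is the subgroup of squares in $B$.*

The word "abelian" is omitted from the first assertion in [3]. It is necessary, as the integer quaternions and $Q_8$ show.

*Proof.* If there is no such factor, then every involution is a fourth power, so $-1=z^4$ for some $z$. The construction of the unit $u$ and the identity $(*)$ used only this equation. Choose $k\ge1$ with $u^{2^k}=1$. Then $c_k-2=0$ in the ring. This is impossible in characteristic $0$, since $|c_k|\ge6$.

For a commutative ring $K$ and a $K$-module $M$, the ring $K\oplus M$ with $M^2=0$ has unit group $K^\times\times(M,+)$. For the first family, take $K=\mathbb Z$ and $M=A$. For the second, take $K=\mathbb Z[i]$ and let $M$ be a direct sum of modules $K/(2^a)$ and $K/(2^{b-1}(1+i))$. Their additive groups are $C_{2^a}\times C_{2^a}$ and $C_{2^b}\times C_{2^{b-1}}$, respectively. ∎
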